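# A short proof of the Kaloshin–Zhang theorem on dominant Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaloshin and Zhang proved that the slow system at a dominant resonance converges to its strong subsystem, both as a vector field and in the sense of weak KAM theory. We deduce this from one observation: the slow torus, with its kinetic metric, is a Riemannian quotient of the original torus. Hence the weak potential is small in that metric, and the weak fibres have bounded diameter. The first fact gives the geometric half of the theorem, and the second gives the variational half. No special basis is needed, and the smoothness hypothesis drops from $r>n+4(d-m)+4$ to $r\ge3$.

## 1. Statement

### Setting

Write integer vectors as $k=(\bar k,k^0)\in\mathbb Z^n\times\mathbb Z$, with sup norm $|k|$. Fix $1\le m<d\le n$, $e=d-m$, $D_0>1$, and the strong vectors $k_1,\dots,k_m$. A *system* consists of:

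- weak vectors $k_{m+1},\dots,k_d$ such that the matrix $P$ with rows $\bar k_1,\dots,\bar k_d$ has rank $d$;
- a symmetric matrix $Q$ with $D_0^{-1}\le Q\le D_0$;
- potentials $U\in C^2(\mathbb T^m)$ and $W\in C^2(\mathbb T^d)$.

Put $\varphi=(x,y)\in\mathbb T^m\times\mathbb T^e$ and
$$S=PQP^T=\begin{pmatrix}A&B\\B^T&A'\end{pmatrix},\qquad G=A'-B^TA^{-1}B .$$
The *slow* and *strong* Lagrangians are
$$L=\tfrac12\dot\varphi\cdot S^{-1}\dot\varphi+U(x)+W(x,y),\qquad \bar L=\tfrac12\dot x\cdot A^{-1}\dot x+U(x).$$
Their Euler–Lagrange fields are $X$ and $\bar X$. For $c=(c',c'')\in\mathbb R^m\times\mathbb R^e$, put $\bar c=c'+A^{-1}Bc''$.

Two families of systems appear in [KZ].

**(R) Resonant systems.** Here $k_1,\dots,k_m$ and $k_1,\dots,k_d$ are bases of irreducible resonance lattices $\Lambda^{\rm st}\subset\Lambda$ (an *adapted basis*). Also $Q=\partial^2H_0(p_0)$ and $\|H_1\|_{C^r}\le1$. Let $[H_1]_\Gamma$ be the part of $H_1(\theta,p_0,t)$ with Fourier frequencies in $\Gamma$. In the angles $\varphi_j=k_j\cdot(\theta,t)$,
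$$U=-[H_1]_{\Lambda^{\rm st}},\qquad U+W=-[H_1]_\Lambda .$$
The large parameter is $M=\min\{|k|:k\in\Lambda\setminus\Lambda^{\rm st}\}$.

**(D) Dominant systems.** Here $W=\sum_{j>m}W_j(\varphi_1,\dots,\varphi_j)$, where
$$\|W_j\|_{C^2}\le\kappa|k_j|^{-q},\qquad |k_i|\le\kappa(1+|k_j|)\quad(m<i<j).$$
The large parameter is $\mu=\min_{j>m}|k_j|$.

### Previous results

The Main Result of [KZ] concerns (R) with $r>n+4e+4$. It says that, in a suitable adapted basis, the rescaled vector field and the weak KAM solutions converge to those of the strong system as $M\to\infty$. It has corollaries on invariant cylinders and minimizing sets.

Their proof reduces (R) to (D) by the geometry of numbers (Theorem 2.1). It then treats vector fields and cylinders for $q>2$ (Theorems 2.2 and 2.3), and weak KAM theory for $q>2e$ (Theorem 2.4 and Proposition 6.1). The hardest step is an induction over the weak angles, using approximate semiconcavity and approximate Lipschitz estimates. This is the only proof I know, though I could not search the literature. Numbering refers to the arXiv version.

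### What is new

We measure the weak potential on the original torus:
$$\epsilon_j=\|W\circ P\|_{C^j(\mathbb T^n)},\qquad j=0,1,2.$$
In particular $\epsilon_0=\sup|W|$. Constants $C$ never depend on the weak vectors.

**Theorem 1.**

**(A)** In (R), with $r\ge2$ and any adapted basis, $\epsilon_j\le CM^{j-r}$. In (D), $\epsilon_j\le C\mu^{j-q}$ for $j\le q$.

**(B)** Let $0<\sigma\le1$ and $\xi=(x,\dot x)$. On the universal cover, the weak variables can be replaced by linear coordinates $\zeta\in\mathbb R^{2e}$ in which $X$ reads
$$\dot\xi=\bar X(\xi)+f(\xi,\zeta),\qquad \dot\zeta=g(\xi,\zeta),$$
where, everywhere,
$$|f|\le C\epsilon_1,\qquad |g|\le\sigma|\zeta|+C\epsilon_1,\qquad |Df|+|Dg|\le C(\sigma+\epsilon_2/\sigma).$$

**(C)** Take a sequence of systems and classes $c_i$ with $\epsilon_0\to0$, $Q_i\to Q$, $U_i\to U\in C^2$ uniformly, and $\bar c_i\to\bar c$. Let $u_i$ be weak KAM solutions of $L_i-c_i\cdot\dot\varphi$, normalized by $u_i(0)=0$. Then $(u_i)$ is equicontinuous, hence precompact. Every accumulation point is independent of $y$ and is a weak KAM solution of $\bar L-\bar c\cdot\dot x$.

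For $r>2$, take $\sigma=M^{1-r/2}$. Then the strong component of $X$ converges uniformly to $\bar X$. The transformed field converges to $(\bar X,0)$ locally uniformly, and its derivative converges uniformly. Together with (C) and the corollaries in §§4–5, this gives the Main Result **for every adapted basis and every $r\ge3$**. In (D), part (C) gives Theorem 2.4 of [KZ] for every $q>0$.

Theorem 1 is proved in §§2–3. The particular basis and rescaling of [KZ] are not needed, but §6 recovers them. One auxiliary assertion of [KZ], about rotation vectors, must be read in the kinetic norm. We prove it in that norm and show that it fails in the Euclidean one.

## 2. The quotient metric, and proofs of (A) and (B)

On the universal cover put $z=G^{-1/2}(y-B^TA^{-1}x)$. Completing the square, as in [KZ], gives
$$\|\varphi\|^2:=\varphi\cdot S^{-1}\varphi=x\cdot A^{-1}x+|z|^2. \tag{1}$$
The matrices $A^{\pm1}$ are uniformly bounded, since $A$ involves only $Q$ and the strong vectors.

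**Lemma 2.**

1. In the coordinates $(x,z)$, the derivatives of $W$ of order $j\le 2$ are bounded by $C\epsilon_j$.
2. Every point of $\mathbb R^e$ is within distance $\ell$ of the lattice $G^{-1/2}\mathbb Z^e$, where $\ell$ depends only on $D_0$ and the strong vectors.

*Proof.* The matrix $O=S^{-1/2}PQ^{1/2}$ satisfies $OO^T=\mathrm{Id}$, so it has norm one. Hence $P$ and its right inverse $P^+=Q^{1/2}O^TS^{-1/2}$ satisfy
$$\|P\theta\|\le\sqrt{D_0}\,|\theta|,\qquad |P^+\varphi|\le\sqrt{D_0}\,\|\varphi\|.$$
Since $W=(W\circ P)\circ P^+$, the second inequality and (1) prove part 1.

For part 2, let $E=\{\theta\in\mathbb R^n:\bar k_1\cdot\theta=\dots=\bar k_m\cdot\theta=0\}$. This is a fixed rational subspace, so all its points are within a fixed distance $\ell_0$ of $E\cap\mathbb Z^n$. Given $y\in\mathbb R^e$, write $(0,y)=P\theta$. Then $\theta\in E$, and we choose $\theta'\in E\cap\mathbb Z^n$ with $|\theta-\theta'|\le\ell_0$. We have $P\theta'=(0,y')$ with $y'\in\mathbb Z^e$, and
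$$|G^{-1/2}(y-y')|=\|P(\theta-\theta')\|\le\sqrt{D_0}\,\ell_0=:\ell.\qquad\square$$

**Proof of (A).** In (D), the function $W_j\circ P$ involves only $k_1,\dots,k_j$, all of size at most $C|k_j|$. The chain rule gives $\|W_j\circ P\|_{C^s}\le C|k_j|^{s-q}$ for $s\le2$. Sum over $j$.

In (R) we use the classical Jackson approximation. Take a Schwartz function $K$ whose Fourier transform is supported in $(-1,1)^{n+1}$ and equals $1$ near $0$. Let $H_1^M$ be the convolution of $H_1$ with $M^{n+1}K(M\,\cdot)$ in $(\theta,t)$. Since $\int K=1$ and all higher moments vanish, Taylor's formula gives $\|H_1-H_1^M\|_{C^j}\le CM^{j-r}$.

All frequencies of $H_1^M$ satisfy $|k|<M$, so $[H_1^M]_\Lambda=[H_1^M]_{\Lambda^{\rm st}}$. The operator $[\,\cdot\,]_\Gamma$ averages translates over the annihilator of $\Gamma$ in $\mathbb T^{n+1}$, so it does not increase $C^j$ norms. Therefore
$$\|[H_1]_\Lambda-[H_1]_{\Lambda^{\rm st}}\|_{C^j}\le2\|H_1-H_1^M\|_{C^j}\le CM^{j-r}. \tag{2}$$
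At $t=0$, the function on the left is $-W\circ P$. $\square$

**Proof of (B).** By (1), the Euler–Lagrange equations in $(x,z)$ are
$$\ddot x=A\nabla U+A\partial_xW,\qquad \ddot z=\partial_zW.$$
Take $\zeta=(\zeta_1,\zeta_2)=(\sigma z,\dot z)$. Then $f=(0,A\partial_xW)$ and $g=(\sigma\zeta_2,\partial_zW)$, with the derivatives of $W$ evaluated at $(x,\zeta_1/\sigma)$. Lemma 2(1) gives all three bounds. $\square$

## 3. Proof of (C)

We recall the basic definitions and facts [F1]. Mather's function is $\alpha(c)=-\min\int(L-c\cdot\dot\varphi)\,d\nu$, the minimum being over closed probability measures. Let $h^t(\varphi_0,\varphi_1)$ be the least action of $L-c\cdot\dot\varphi+\alpha(c)$ among curves from $\varphi_0$ to $\varphi_1$ in time $t$. It is continuous, and it stays bounded as $t\to\infty$. The operators
$$T_tu=\min_{\psi}\,[u(\psi)+h^t(\psi,\cdot)]$$
form a semigroup that is nonexpansive in the sup norm. Weak KAM solutions are its continuous fixed points. Bars denote the same objects for $(\bar L,\bar c)$.

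**Lemma 3.** For every system, every $c$, every $t>0$ and all endpoints,
$$-2\epsilon_0t\;\le\; h^t(\varphi_0,\varphi_1)-\bar h^t(x_0,x_1)\;\le\;2\epsilon_0t+\frac{\ell^2}{2t}.$$

*Proof.* Put $\omega=G^{1/2}c''$, so that $c\cdot\dot\varphi=\bar c\cdot\dot x+\omega\cdot\dot z$. With $\gamma=\alpha(c)-\bar\alpha(\bar c)-\frac12|\omega|^2$, identity (1) gives
$$L-c\cdot\dot\varphi+\alpha(c)=\big[\bar L-\bar c\cdot\dot x+\bar\alpha(\bar c)\big]+\tfrac12|\dot z-\omega|^2+W+\gamma. \tag{3}$$
Dropping the square yields $h^t\ge\bar h^t+(\gamma-\epsilon_0)t$.

Conversely, lift a minimizer $x(\cdot)$ for $\bar h^t(x_0,x_1)$. Complete it to a curve starting at $\varphi_0$ by setting $\dot z=\omega+w/t$, with $w$ constant. The values of $z(t)$ for which this curve ends at $\varphi_1\in\mathbb T^d$ form a translate of $G^{-1/2}\mathbb Z^e$. By Lemma 2(2), one of them is reached with $|w|\le\ell$. Hence
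$$h^t\le\bar h^t+(\gamma+\epsilon_0)t+\ell^2/(2t).$$
Divide both bounds by $t$ and let $t\to\infty$. This gives
$$|\gamma|\le\epsilon_0, \tag{4}$$
and the lemma follows. $\square$

Now take the sequence in (C). For a large constant $K_0$,
$$\frac{\bar L_i-\bar c_i\cdot\dot x+K_0}{\bar L-\bar c\cdot\dot x+K_0}\longrightarrow1\quad\text{uniformly on }T\mathbb T^m.$$
Thus $\bar\alpha_i(\bar c_i)\to\bar\alpha(\bar c)$, and $\bar h_i^t\to\bar h^t$ uniformly for each $t$. By Lemma 3, for fixed $t$ and uniformly in the endpoints,
$$-o(1)\le h_i^t(\varphi_0,\varphi_1)-\bar h^t(x_0,x_1)\le\frac{\ell^2}{2t}+o(1). \tag{5}$$
Write $u^-(x)=\min_yu(x,y)$. Inserting (5) in the fixed point equation for $u_i$ gives
$$-o(1)\le u_i(x,y)-\bar T_tu_i^-(x)\le\frac{\ell^2}{2t}+o(1). \tag{6}$$

Given $\delta>0$, fix $t>\ell^2/\delta$. By (6), all but finitely many $u_i$ are within $\delta$ of a function having the modulus of continuity of $\bar h^t$. This proves equicontinuity.

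If a subsequence converges to $u$, then (6) gives
$$0\le u-\bar T_tu^-\le\ell^2/(2t)\qquad\text{for all }t>0.$$
So $u$ is the uniform limit of $\bar T_tu^-$ as $t\to\infty$. It is therefore independent of $y$, and $\bar T_su=\lim_t\bar T_{s+t}u^-=u$ for every $s$. This completes the proof of Theorem 1. $\square$

## 4. Mañé sets, Aubry sets, barriers and rotation vectors

We use these standard facts about autonomous Tonelli Lagrangians [F1, F2, Co].

- The projected Mañé set $\mathcal N$ is the union of the curves calibrated on all of $\mathbb R$ by some weak KAM solution.
- The functions $h^t$ converge uniformly to the Peierls barrier $h^\infty$. It satisfies the triangle inequality, and each $h^\infty(a,\cdot)$ is a weak KAM solution.
- The projected Aubry set is $\mathcal A=\{a:h^\infty(a,a)=0\}$. Its static classes are defined by $h^\infty(a,b)+h^\infty(b,a)=0$. If $Z$ contains one point of each class, every weak KAM solution satisfies
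$$u=\min_{b\in Z}\,[u(b)+h^\infty(b,\cdot)]. \tag{7}$$

**Corollary 4.** In the situation of (C), let $\varphi_i=(x_i,y_i)$ with $x_i\to x$.

1. If $\varphi_i\in\mathcal N_i$, then $x\in\bar{\mathcal N}$.
2. If $\varphi_i\in\mathcal A_i$ and $\bar{\mathcal A}$ has finitely many static classes, then $x\in\bar{\mathcal A}$.
3. If $\varphi_i\in\mathcal A_i$ and $\bar{\mathcal A}$ has one static class, then $h_i^\infty(\varphi_i,(x',y'))\to\bar h^\infty(x,x')$ uniformly.
4. Let $(\rho_i',\rho_i'')$ be the rotation vector of a $c_i$-minimal measure. Then every accumulation point of $\rho_i'$ lies in $\partial\bar\alpha(\bar c)$, and
$$\big|G_i^{-1/2}\big(\rho_i''-B_i^TA_i^{-1}\rho_i'-G_ic_i''\big)\big|\le2\sqrt{\epsilon_0}\to0.$$

*Proof.* (1) Take a curve passing through $\varphi_i$ at time $0$ and calibrated by some $u_i$. Pass to a subsequence with $u_i\to u$. By (3) and (4), the strong action of its $x$-component on $[-t,t]$ is at most the increment of $u_i$ plus $4t\epsilon_0$.

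These components are therefore bounded in $H^1_{\rm loc}$. A subsequence converges weakly and locally uniformly to a curve through $x$. By lower semicontinuity, its action on $[-t,t]$ is at most the increment of $u$. So it is calibrated by $u$.

(2) The use of chains follows Mather and Bernard [B]. Choose weak KAM solutions with $u_i\to u$ along a subsequence, and put
$$\Delta(a,b)=\bar h^\infty(a,b)-u(b)+u(a).$$
This function is nonnegative and satisfies the triangle inequality. Fix $\delta>0$, and fix $t$ with $|\bar h^t-\bar h^\infty|<\delta$.

Since $\varphi_i\in\mathcal A_i$, there is a closed chain $\varphi_i=\psi_0,\dots,\psi_N=\varphi_i$ with $\sum_j h_i^t(\psi_j,\psi_{j+1})<\delta$. The numbers
$$h_i^t(\psi_j,\psi_{j+1})-u_i(\psi_{j+1})+u_i(\psi_j)$$
are nonnegative and have that same sum, so each is less than $\delta$. For large $i$, (5) shows that the $x$-components $a_j$ of $\psi_j$ satisfy $\Delta(a_j,a_{j+1})<3\delta$.

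Apply (7) to $\bar h^\infty(a_j,\cdot)$. It gives $b_j\in Z$ with $\Delta(a_j,b_j)+\Delta(b_j,a_{j+1})<3\delta$. Each step of the chain $x_i,b_0,\dots,b_{N-1},x_i$ thus has $\Delta<6\delta$. After erasing loops among the $b_j$, at most $|Z|+1$ steps remain. Hence
$$\bar h^\infty(x_i,x_i)=\Delta(x_i,x_i)\le6(|Z|+1)\delta.$$
Let $i\to\infty$ and then $\delta\to0$.

(3) By (C), the functions $h_i^\infty(\varphi_i,\cdot)$ are precompact, and each limit is a weak KAM solution vanishing at $x$. By part 2 we may take $Z=\{x\}$ in (7), which identifies the limit.

(4) Integrate (3) against the minimal measure. The left side gives $0$. The bracket gives a nonnegative number, because the projected measure is closed. Hence $\int|\dot z-\omega|^2\le4\epsilon_0$, and Jensen's inequality gives the displayed bound.

For $b\in\mathbb R^m$, the same measure shows that $\alpha_i(c_i+(b,0))\ge\alpha_i(c_i)+b\cdot\rho_i'$. These two classes have the same $\omega$, so (4) gives
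$$\bar\alpha_i(\bar c_i+b)\ge\bar\alpha_i(\bar c_i)+b\cdot\rho_i'-2\epsilon_0 .$$
Let $i\to\infty$. $\square$

**Remark.** Proposition 6.1(4) of [KZ] is printed without the factor $G_i^{-1/2}$, although the estimate derived in the proof of their Proposition 5.6 contains it. Our bound lets one drop the factor when $\epsilon_0\max_j|k_j|^2\to0$, for example in (D) with $e=1$ and $q>2$.

It cannot be dropped in general. Take $n=d=3$, $m=1$, $Q=\mathrm{Id}$, $k_j^0=0$, and let $P$ have rows $(1,0,0)$, $(0,N,0)$, $(0,N',N')$ with $N'\ge N$. Put
$$U=0,\qquad W=2b^2\sin^2\pi y_1,\qquad b=N^{-q/2}/10,\qquad c=(0,b/N,0).$$
This system belongs to (D), and
$$L\ge \dot y_1^2/(2N^2)+W\ge(2b/N)\sin^2(\pi y_1)\,\dot y_1.$$
The right side is a closed form of class $c$. So the rest point at $0$ is $c$-minimal, with rotation vector $0$. But $Gc''=(Nb,N'b)$ is unbounded if $N'$ grows fast enough.

## 5. Persistence of cylinders

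We use the hypotheses of [KZ, §2.4]. The strong system is fixed and its flow $\phi_t$ is $C^2$. We take this to mean $\bar X\in C^2$, which holds in (R) for $r\ge3$.

The cylinder $N=\chi(\mathbb T^l\times\bar B_R)$, with $R>1$, is invariant, and so is its boundary. Along $N$ there is an invariant splitting $TN\oplus E^s\oplus E^u$ such that, for some metric, some $T>0$ and some $\lambda<\beta<1$,
$$\|D\phi_T|_{E^s}\|,\ \|D\phi_{-T}|_{E^u}\|<\lambda,\qquad \|D\phi_{\pm T}|_{TN}\|<1/\beta. \tag{8}$$
As in [KZ], we assume $\lambda<\beta^2$, which makes $E^s$ and $E^u$ of class $C^1$ [HPS]. A cylinder is *normally hyperbolic and weakly invariant* if the field is tangent to it and it has a splitting that is invariant and satisfies (8) wherever a point and its time-$T$ image both lie on it. Let $N_0=\chi(\mathbb T^l\times B_1)$.

**Corollary 5.** There is an open set $V\supset N_0$ such that, for each $\delta>0$ and all sufficiently small $\epsilon_2$, there is a $C^1$ embedding
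$$\eta=(\eta^{\rm st},\eta^{\rm wk}):N_0\times T\mathbb T^e\to T\mathbb T^m\times T\mathbb T^e,\qquad |\eta^{\rm st}(a,\cdot)-a|<\delta.$$
Its image is normally hyperbolic and weakly invariant for $X$, and contains every $X$-invariant subset of $V\times T\mathbb T^e$.

Since $g$ is unbounded, the compact persistence theorem does not apply directly. We give the classical isolating block argument (Ważewski, Conley, McGehee [Mc]), a version of which is also used in [KZ].

We need one linear fact, the cone criterion [KH, §6.2]. Consider a continuous linear cocycle with a continuous three-term splitting, where the cocycle, its inverse and the projections are bounded. Suppose its diagonal blocks satisfy (8) with a fixed margin and its other blocks are sufficiently small. Then it has a nearby continuous invariant splitting satisfying (8). The base need not be compact.

*Proof.* Replace $T$ by a multiple so that (8) holds in the Euclidean metric, with new constants $\lambda<\beta$ and $\lambda<1/3$. Work on the universal cover in the coordinates of (B). Estimates along the lift of $N$ are uniform by periodicity. By (B), we may assume $|f|+|Df|+|Dg|\le\epsilon$ with $\epsilon>0$ as small as we wish.

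*Step 1: a block.* Extend $N$ and the bundles slightly past $\partial N$, not necessarily invariantly. Points near $N$ have $C^1$ coordinates $\xi=a+s+u$, with base point $a$, $s\in E^s_a$ and $u\in E^u_a$. Put
$$\|s\|^2=\int_0^T|D\phi_t(a)s|^2dt,\qquad \|u\|^2=\int_0^T|D\phi_{-t}(a)u|^2dt,$$
$$\mathcal B_b=\{(\xi,\zeta):a\in N,\ \|s\|\le b,\ \|u\|\le b\}.$$
The $C^1$ field $X_0(\xi)=\bar X(a)+D\bar X(a)(s+u)$ has the same 1-jet as $\bar X$ along $N$. For $a\in N$ its flow is $\phi_t(a)+D\phi_t(a)(s+u)$. Along this flow,
$$\tfrac{d}{dt}\|s\|^2=|D\phi_Ts|^2-|s|^2\le-\tfrac12|s|^2,\qquad \tfrac d{dt}\|u\|^2\ge\tfrac12|u|^2.$$

Choose a cutoff $\psi(a)$ equal to $0$ near $\partial N$ and to $1$ near $\bigcup_{|t|\le T}\phi_t(\overline{N_0})$. Set
$$Y=\big(\psi(\bar X+f)+(1-\psi)X_0,\ g\big).$$
No $Y$-orbit crosses the side $\{a\in\partial N\}$. None blows up inside the block, since $g$ is Lipschitz.

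Let $b$ be small and $\epsilon\le b^2$. On $\mathcal B_b$, the first component of $Y$ is $X_0+O(b^2)$, so the two derivatives above change by $O(b^3)$. Hence orbits leave $\mathcal B_b$ forward exactly when $\|u\|=b$, and backward exactly when $\|s\|=b$, in both cases transversally. Let $\mathcal C$ be the closed invariant set of points that never leave.

*Step 2: $\mathcal C$ meets every fibre.* Fix $(a,\zeta)$. On the disc $\{\|s\|,\|u\|\le b\}$, the exit times $\tau_\pm\in[0,\infty]$ are continuous by transversality. Trivialize $E^s$ and $E^u$ isometrically over the contractible universal cover of $N$, and define
$$\Psi(s,u)=\Big(\frac{s(-\tau_-)}{1+\tau_-},\ \frac{u(\tau_+)}{1+\tau_+}\Big),$$
where an entry is $0$ if its time is infinite. This map is continuous. Its first entry is $s$ when $\|s\|=b$, and its second is $u$ when $\|u\|=b$. So the linear homotopy from $\Psi$ to the identity has no zero on the boundary, and $\Psi$ has a zero by degree theory. That zero lies in $\mathcal C$.

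*Step 3: $\mathcal C$ is a graph.* Split vectors as $v=v^s+v^c+v^u$ along $E^s_a\oplus(T_aN\times\mathbb R^{2e})\oplus E_a^u$. Let $K^s,K^c,K^u$ be the closed cones in which the indicated component is longest.

Let $\Phi$ be the time-$T$ map of $Y$. When $|\xi-a|$ and $\epsilon$ are small, Gronwall's inequality shows that the $\xi$-component of $\Phi^{\pm1}$ is uniformly close to $\phi_{\pm T}(a)$. It also shows that $D\Phi^{\pm1}$ is uniformly close to $D\phi_{\pm T}(a)\oplus\mathrm{Id}$.

Fix a small $b_0$, and then $b\ll b_0$. Suppose $p,p'\in\mathcal C$, and $p'-p\in K^u$ has length at most $b_0$. By (8) and the mean value theorem, $v=\Phi p'-\Phi p$ lies in $K^u$, has length $O(b_0)$, and has a $u$-component at least twice as long.

Both endpoints of $v$ are within $O(b)$ of the $C^1$ manifold $N\times\mathbb R^{2e}$. Hence $|v^u|\le|v|/6+Cb$. Since $|v|\le3|v^u|$, we get $|v|\le6Cb\le b_0$. The doubling can therefore be repeated forever while the vectors stay bounded, which forces $p=p'$.

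The same holds for $K^s$, using $\Phi^{-1}$. Thus all secants of $\mathcal C$ of length at most $b_0$ lie in $K^c$. In particular each fibre contains exactly one point of $\mathcal C$. Since $\mathcal C$ is closed and the fibres are compact, it is a continuous graph over $N\times\mathbb R^{2e}$.

*Step 4: smoothness.* The cone criterion gives a continuous $D\Phi$-invariant splitting $\tilde E^s\oplus\tilde E^c\oplus\tilde E^u$ over $\mathcal C$ satisfying (8). By Step 3, any limit of normalized secants at $p\in\mathcal C$ has all its iterates in $K^c$. By (8), it lies in $\tilde E^c(p)$. This space is complementary to the fibre, so the graph is differentiable at $p$ with tangent space $\tilde E^c(p)$. Therefore $\mathcal C$ is $C^1$ and normally hyperbolic.

*Step 5: conclusion.* Let $V=\{a\in N_0,\ \|s\|<b,\ \|u\|<b\}$. Over $V$, the fields $X$ and $Y$ agree, and so do their time-$(\pm T)$ maps. Hence the part of $\mathcal C$ over $N_0$ is normally hyperbolic and weakly invariant for $X$, and contains all $X$-invariant sets over $V$.

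Step 2 also applies with radius $\sqrt\epsilon$. By uniqueness, $\mathcal C\subset\mathcal B_{\sqrt\epsilon}$, which gives the $\delta$-estimate. Finally, deck transformations are translations preserving $Y$ and the block. So the graph map is equivariant and descends to the embedding $\eta$. $\square$

## 6. The normalizations of [KZ]

Nothing above uses this section. It recovers Theorems 2.1 and 2.2 of [KZ] in their original coordinates.

**The basis.** As in [KZ], we use successive minima. Start from $\Lambda_m=\Lambda^{\rm st}$. Let $k_j'$ be a shortest vector of $\Lambda\setminus\Lambda_{j-1}$, let $M_j=|k_j'|$, and put $\Lambda_j=\Lambda\cap\operatorname{span}_{\mathbb R}(\Lambda_{j-1},k_j')$.

The infinite cyclic group $\Lambda_j/\Lambda_{j-1}$ has a generator $k_j=tk_j'+\sum_{i<j}t_ik_i$ with $|t|,|t_i|\le1$. The $M_j$ are nondecreasing, so induction gives $M_j\le|k_j|\le CM_j$. In particular $|k_i|\le C|k_j|$ for $i<j$.

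By (2), $\|[H_1]_{\Lambda_j}-[H_1]_{\Lambda_{j-1}}\|_{C^2}\le CM_j^{2-r}$, and the same proof covers derivatives in $p$. By Cramer's rule, the integer matrix with rows $k_1,\dots,k_j$ has a right inverse of norm at most $CM_j^e$. Composing the two gives
$$\|W_j\|_{C^2}\le C|k_j|^{2e+2-r}.$$
This implies Theorem 2.1.

**The diagonal rescaling.** In (D) with $q>2$, let $\Sigma=\operatorname{diag}(|k_j|^{-(q+1)/3})_{j>m}$ and $\tau=\mu^{-(q-2)/3}$. Use $\tilde y=\Sigma y$ and $J=\Sigma^{-1}\partial_{\dot y}L$, and put $\tilde W(x,\tilde y)=W(x,y)$. The equations become
$$\ddot x=A\nabla U+A\partial_x\tilde W+B\Sigma\,\partial_{\tilde y}\tilde W,\qquad \dot{\tilde y}=\Sigma B^TA^{-1}\dot x+\Sigma G\Sigma J,\qquad \dot J=\partial_{\tilde y}\tilde W.$$
Each rescaled weak vector has size at most $\tau$, so $B\Sigma=O(\tau)$ and $\Sigma G\Sigma=O(\tau^2)$. The chain rule gives
$$\|\tilde W\|_{C^2}\le C\sum_{j>m}|k_j|^{2(q+1)/3-q}=O(\tau).$$
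So the derivative of this field differs from that of $(\bar X,0)$ by $O(\tau)$. Its strong component differs from $\bar X$ by $f=O(\mu^{1-q})$, by (A) and (B). These are the two estimates of Theorem 2.2.
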